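\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\ordo}{\mathcal{O}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\half}{\tfrac12}
\newcommand{\step}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\title{The normalization of the exact $g$-function in Bethe Ansatz systems
with magnons and massless particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $\ordo(1)$ part of the free energy, with its absolute
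normalization, for open Bethe-Yang systems containing massless particles and
finitely many species of magnons. In such systems the filling fraction does
not vanish at infinite rapidity. We show that the known ratio of Fredholm
determinants must then be multiplied by the inverse square root of a finite
determinant, and by elementary factors recording the allowed quantum numbers.
For non-negative kernels whose matrix of integrals has spectral radius below
one, the formula is proved at every temperature, starting from the sum over
states. It corrects Pozsgay's formula for massless theories and extends it to
the magnonic equations of non-diagonal scattering. For the massive and
massless $\Phi_{13}$ perturbations of all unitary minimal models it
reproduces the conformal boundary entropies with no adjustable constant.
\end{abstract}

\tableofcontents

\section{Introduction}

The Thermodynamic Bethe Ansatz (TBA) of Yang and Yang \cite{YY} gives the
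extensive part of the free energy of an integrable gas. Since the work of
Al.~Zamolodchikov \cite{Z} it has been the standard way to follow an
integrable field theory between its fixed points. On an interval the free
energy has a further piece of order one. It defines the $g$-function, whose
logarithm becomes the boundary entropy of Affleck and Ludwig \cite{AL} at a
fixed point.

For massive theories with diagonal scattering this piece is understood. The
term depending on the reflection factors was found in \cite{LMSS}, the
Gaussian fluctuations were computed in \cite{W1}, and the complete series was
proposed in \cite{DFRT}. Pozsgay \cite{P} derived it from the TBA functional
integral as a ratio of two Fredholm determinants (see also \cite{W2}). The
cluster expansion was later summed to all orders in \cite{KSV}.

Two extensions have remained unsettled. The first concerns massless
particles. Pozsgay applied his formula to arbitrary diagonal massless
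scattering, but already in the flow from tri-critical to critical Ising a
constant $-\frac12\log2$ has to be added in order to agree with \cite{DRT}.

The second concerns non-diagonal scattering, where the Bethe equations
contain magnons. It was conjectured in \cite{P} that a similar formula holds
there, in particular for finitely many magnon species. Dorey, Tateo and
Wilbourne \cite{DTW} obtained normalized $g$-functions for the flows between
minimal models as limits of the diagonal staircase model, and left open a
derivation along the lines of \cite{P}. Vu, Kostov and Serban \cite{VKS}
applied the diagonal formula to a system with infinitely many magnon species.
They found a divergent result and proposed to divide by its zero temperature
value. He and Jiang \cite{HJ} avoided magnons in the sine-Gordon model by
working with lattice overlaps in the closed channel. In impurity problems one
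takes ratios in which the determinants cancel \cite{ZKGA}. As far as we know,
no rule for the absolute normalization in a TBA with magnons has been given.

Here we show that the two difficulties have one origin. For massless
particles and for magnons the filling fraction $f$ tends to a non-zero
constant $f^\infty$ at infinite rapidity, and this plateau contributes to the
$\ordo(1)$ term. If $A$ is the matrix of integrals of the kernels, the ratio
of Fredholm determinants has to be multiplied by
\begin{equation*}
  \det(1-f^\infty A)^{-1/2}
\end{equation*}
and by explicit factors fixed by the range of the quantum numbers. The precise
statement is \eqref{main}. In the conformal limit the new determinant reduces
to the one known from the asymptotics of Nahm sums \cite{VZ}.

We prove \eqref{main} at all temperatures, under the assumptions listed in
Sec.~\ref{models}. The proof uses the convexity argument of \cite{YY} and
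standard probabilistic tools. It is a Laplace approximation in the spirit of
\cite{Bo}, one order beyond the large deviation analysis of \cite{DLP}.

In Sec.~2 we define the models and discuss a solvable case. Sec.~3 contains
the derivation. Massive and massless examples are worked out in Sections 4
and 5, and Sec.~6 lists what remains open. Two computations of determinants
are placed in the appendices.

\subsection{The exact $g$-function -- definitions}

Consider an interval of length $L$ at inverse temperature $R$, with energies
measured from the vacuum. In the closed channel the partition function is
dominated at large $L$ by the ground state on a circle of length $R$:
\begin{equation}
\label{gdef}
  Z(R,L)=\sum_{\rm states}e^{-RE}
  =g_{\rm l}(R)\,g_{\rm r}(R)\,e^{-LE_0(R)}\big(1+o(1)\big).
\end{equation}
This defines the $g$-functions of the left and right boundaries. We do not
divide by the periodic partition function, because the models below can have
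several vacua.

As in \cite{LMSS,P,KSV}, we take the spectrum to be given by the Bethe-Yang
equations. For magnons these are the effective equations for real rapidities
on which the TBA is based. Our theorem is a statement about this sum over
states. That the sum describes a given field theory is the usual assumption
of the TBA, and we do not prove it.

\section{Bethe-Yang equations and Thermodynamic Bethe Ansatz}

Throughout, $C$ and $c$ are positive constants. They may depend on the model
and on $R$, but not on $L$ or on the state.

\subsection{The class of models}
\label{models}

Let $\MG$ be a finite set of nodes with an involution $a\mapsto\bar a$. A wall
turns a particle of type $a$ and rapidity $x$ into one of type $\bar a$ and
rapidity $-x$. We absorb $2\pi$ into the kernels, so that
$\varphi_{ab}=(2\pi i)^{-1}\partial\log S_{ab}$.

\medskip\noindent
{\bf (A1)} The kernels $\varphi_{ab}=\varphi_{ba}=\varphi_{\bar a\bar b}$ are
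even $C^1$ functions with
\begin{equation*}
  0\le\varphi_{ab}(x)\le Ce^{-c|x|},\qquad |\varphi_{ab}'|\le C\varphi_{ab}.
\end{equation*}
The matrix $A_{ab}=\int_\RR\varphi_{ab}$ has spectral radius less than one.

\medskip\noindent
{\bf (A2)} Energy and momentum are
\begin{equation*}
  \omega_a(x)=\half(m_ae^x+m_{\bar a}e^{-x}),\qquad
  p_a(x)=\half(m_ae^x-m_{\bar a}e^{-x}),
\end{equation*}
with $m_a\ge0$, and $m_am_{\bar a}=0$ if $a\ne\bar a$. Every node is connected
through non-zero kernels to a node with $\omega_a\ne0$.

\medskip
From each orbit $\{a,\bar a\}$ we pick one node with $m_a\ge m_{\bar a}$ and
call it a species. Its rapidity ranges over $\MB_a=(0,\infty)$ if $a=\bar a$,
and over $\MB_a=\RR$ otherwise. A species is a \emph{magnon} if $m_a=0$.
Otherwise it is \emph{physical}: massive if $a=\bar a$ and massless if
$a\neq\bar a$. An infinite end of $\MB_a$ at which $\omega_a$ stays bounded is
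called \emph{soft}.

Let $\MB$ be the disjoint union of the $\MB_a$. Products of kernels are
integrated over $\MB$, and functions act by multiplication. The symbol
$\int^x$ denotes integration from the left end of the interval containing
$x$. For $x\in\MB_a$ and $y\in\MB_b$ put
\begin{equation*}
  K_{1,2}(x,y)=\varphi_{ab}(x-y)\pm\varphi_{a\bar b}(x+y),\qquad
  \Phi(x,y)=\int^xK_1(x',y)\,dx'.
\end{equation*}
Both $K_1$ and $K_2$ are symmetric, and $K_2$ vanishes when either argument
reaches an end. We have
\begin{equation}
\label{ids}
  \partial_xK_1=-\partial_yK_2,\qquad \partial_yK_1=-\partial_xK_2,\qquad
  \partial_y\Phi=-K_2,\qquad \Phi(+\infty,y)=\hat A_{ab},
\end{equation}
where $\hat A_{ab}=A_{ab}$ if $a=\bar a$, and
$\hat A_{ab}=A_{ab}+A_{a\bar b}$ otherwise.

The positive vector $v=(1-A)^{-1}(1,\dots,1)$ satisfies $Av\le\lambda_0v$ with
some $\lambda_0<1$. It follows that $K_1$ and $K_2$ are contractions of
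$L^1(\MB)$ and $L^\infty(\MB)$ in the norms weighted by $v$ and $1/v$
respectively. Similarly $v^T\hat A\le\lambda_0v^T$. We use these facts
repeatedly.

The counting function of a set of roots $x_j\in\MB$ is
\begin{equation*}
  z(x)=\frac L\pi\,p(x)+\int^x\Theta+\sum_j\Phi(x,x_j).
\end{equation*}
It vanishes at the left ends. The function $2\pi\Theta$ is the derivative of
the two reflection phases, minus that of the self-scattering phase which we
have included in the sum. The Bethe-Yang equations are
\begin{equation}
\label{BY}
  z(x_j)=I_j-1+\kappa_{a_j},\qquad I_j\in\{1,2,\dots\},
\end{equation}
where $a_j$ is the species of $x_j$. The energy is $E=\sum_j\omega(x_j)$. The
number $\kappa_a$ is fixed by the total phase at the left end. Integer
quantum numbers correspond to $\kappa_a=1$ and half-integer ones to
$\kappa_a=\frac12$.

\medskip\noindent
{\bf (A3)} Each $\Theta_a$ is continuous, bounded and integrable on $\RR$, and
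even if $a=\bar a$. For physical species $|\Theta_a|\le C\omega_a$. For
magnons either $\Theta_a\equiv0$ or $\Theta_a>0$.

\medskip
A magnon has finitely many vacancies, and their number depends on the vector
$N=(N_a)$ of particle numbers. Selection rules therefore have to be
specified.

\medskip\noindent
{\bf (A4)} The vector $N$ runs over a \emph{sector}, by which we mean a coset
of a sublattice of finite index $\nu$ in the lattice of all integer vectors.
For each magnon
\begin{equation}
\label{vac}
  z_a(+\infty)=\int_{\MB_a}\Theta_a+(\hat AN)_a=M_a-1+\kappa_a+\kappa_a',
\end{equation}
where $M_a=M_a(N)$ is an integer. All $\kappa_a$ and $\kappa'_a$ lie in
$[\frac12,1]$ and are constant in the sector.

\medskip
We put $M_a=\infty$ for physical species. A \emph{state} is a choice of finite
subsets of the sets $\{1,\dots,M_a\}$, whose cardinalities $N$ lie in the
sector and give $M_a\ge0$. A Hilbert space made of several sectors is treated
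by adding their contributions.

\begin{lemma}
For all large $L$, the equations \eqref{BY} have exactly one solution for
each state.
\end{lemma}

\begin{proof}
Let $V_{ab}$ be an even function with $V_{ab}''=\varphi_{ab}$. Put
$z^0_a=Lp_a/\pi+\int^x\Theta_a$, and add $\frac12(\hat AN)_a$ to it if
$a\neq\bar a$. Then \eqref{BY} describes the critical points of
\begin{equation*}
  \mathcal Y=\sum_j\int_0^{x_j}\big(z^0_{a_j}-I_j+1-\kappa_{a_j}\big)
  +\frac12\sum_{j,l}\big[V_{a_ja_l}(x_j-x_l)+V_{a_j\bar a_l}(x_j+x_l)\big],
\end{equation*}
where all $x_j$ are allowed to range over $\RR$. By (A1) and (A3) this
function is convex for large $L$. We show that its slope at infinity is
positive in every direction $d\neq0$.

The slope is a combination of $(d_j)_\pm$ and $|d_j\pm d_l|$. Hence it is the
integral over $s>0$ of the slopes in the directions
$\operatorname{sgn}(d_j)1_{|d_j|>s}$, and we may assume $d_j\in\{0,\pm1\}$. If
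$a_j=\bar a_j$, then $\mathcal Y$ is even in $x_j$ apart from a linear term
with negative coefficient, so we may assume $d_j\ge0$. The slope is $+\infty$
unless every moving root goes to a soft end.

Assign to a moving root the node $a_j$ if $d_j=1$, and $\bar a_j$ if $d_j=-1$.
Let $s_b$ be the number of roots assigned to $b\in\MG$. Since
$V_{ab}(x)\sim A_{ab}|x|/2$, the slope equals
\begin{equation*}
  \sum_{j\ \rm moving}J_j-\frac12\,s^TAs,\qquad
  J_j=\begin{cases}M_{a_j}-I_j+\kappa'_{a_j},&d_j=1,\\
                   I_j-1+\kappa_{a_j},&d_j=-1.\end{cases}
\end{equation*}
The $J_j$ belonging to one node $b$ are at least $\frac12$ and differ by
non-zero integers. Their sum is therefore at least $s_b^2/2$, and the slope is
at least $\frac12s^T(1-A)s>0$. Thus $\mathcal Y$ has a minimum.

Each coefficient $\varphi_{ab}$ or $L\omega_a/\pi+\Theta_a$ in the Hessian is
either identically zero or everywhere positive. A null direction at one point
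would make $\mathcal Y$ affine along a whole line, which we have excluded. So
the critical point is unique. Finally $z_a$ is non-decreasing, and odd if
$a=\bar a$. The roots of each species are therefore distinct and lie in
$\MB_a$.
\end{proof}

\subsection{The thermodynamic equations}

The pseudo-energy $\eps$, the filling fraction $f$ and the density of
vacancies $\rho$ are defined by
\begin{equation}
\label{TBA}
  \eps=R\omega-K_1\ML,\qquad \ML=\log(1+e^{-\eps}),\qquad
  f=\frac1{1+e^{\eps}},\qquad \rho=\frac\omega\pi+K_1f\rho .
\end{equation}
The first equation is a contraction for $\ML$, as in \cite{FKS}. It has a
unique solution with $\eps-R\omega$ bounded. The function $f\omega$ decays
exponentially, and $K_1$ remains a contraction with a weight $e^{c|x|}$ for
small $c$. The Neumann series and (A2) then give
\begin{equation*}
  \rho>0,\qquad f\rho\le Ce^{-c|x|}.
\end{equation*}
By \eqref{ids} we have $\eps'=R\omega'+K_2f\eps'$. Since $|\omega'|\le\omega$
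and $|K_2|\le K_1$, comparison of Neumann series gives
$|\eps'|\le\pi R\rho$. Differentiating the equations for $\eps'$ and $\rho$,
and using $|\varphi'|\le C\varphi$, we obtain
\begin{equation}
\label{reg}
  |\eps'|+|\eps''|+|\rho'|\le C\rho .
\end{equation}

In particular $f'$ and $\ML'$ are integrable, so $f$ has limits at all ends.
Extend $f$ to $\MG\times\RR$ by $f_{\bar a}(x)=f_a(-x)$, and let $f^\infty$ be
the diagonal matrix with entries $f_a(+\infty)$, $a\in\MG$. These entries
vanish when $m_a>0$. The others are $Y_a/(1+Y_a)$, where
\begin{equation}
\label{plateau}
  Y_a=\prod_{b:\,m_b=0}(1+Y_b)^{A_{ab}},\qquad m_a=0 .
\end{equation}
They do not depend on $R$.

The ratio of Fredholm determinants of \cite{P} is defined by the series
\begin{equation}
\label{D}
\begin{split}
  \log\MD&=\sum_{j\ge1}\frac1j\int_\MB\big[(fK_1)^j-(fK_2)^j\big](x,x)\,dx\\
  &=\sum_{j\ge1}\frac1j\sum_{a_1,\dots,a_j\in\MG}\int_{\RR^j}
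  \prod_{i=1}^jf_{a_i}(x_i)\,dx_i\
  \varphi_{a_1a_2}(x_1-x_2)\cdots\varphi_{a_j\bar a_1}(x_j+x_1).
\end{split}
\end{equation}
Only the last kernel in the product depends on a sum of rapidities. The second
form holds because $K_1$ and $K_2$ are the restrictions of convolution with
$\varphi$ to functions which are even and odd under $(a,x)\to(\bar a,-x)$. Let
$\sigma$ be the permutation matrix of the involution. The $j$-th term is at
most $\tr(\sigma A^j)/2j$, so the series converges, even though the two
determinants need not exist separately.

We also need the macroscopic quantum number
\begin{equation*}
  t(x)=\int^x\rho=\frac{p(x)}\pi+(\Phi f\rho)(x).
\end{equation*}
It maps $\MB_a$ onto $(0,t_a)$, where $t_a$ is finite only for magnons. Define
$\ell(t(x))=-\eps(x)$ and $F(t(x))=f(x)$, and continue both as constants beyond
$t_a$. By \eqref{reg}, $\ell$ is Lipschitz. For physical species
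$F(\tau)\le Ce^{-c\tau}$.

\subsection{A solvable case}
\label{warm}

A simple example shows that $\MD$ cannot be the whole answer. Take one
massless species with $\varphi_{a\bar a}=0$ and $A_{aa}=\alpha\in(0,1)$. Let
$\Theta=0$, $\kappa=\frac12$ and $\nu=1$. The sum of the equations \eqref{BY}
is $LE/\pi+\alpha N^2/2=\sum_j(I_j-\frac12)$, so that
\begin{equation*}
  Z=\sum_{N\ge0}\frac{q^{(1-\alpha)N^2/2}}{(1-q)\cdots(1-q^N)},
  \qquad q=e^{-\pi R/L}.
\end{equation*}
This is a Nahm sum. By \cite[Theorem 2.3]{VZ} it behaves as
$(1-\alpha f^\infty)^{-1/2}$ times the exponential of a multiple of $L$, where
$f^\infty=(1-f^\infty)^{1-\alpha}$. On the other hand $K_1=K_2$ and $\MD=1$,
so the massless formula of \cite{P} predicts the prefactor $1$.

Away from the conformal point there is no such sum rule, and a different
method is needed.

\section{$\ordo(1)$ pieces to the free energy -- derivation}

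We compare the Bethe states with independent occupation numbers. There are six
steps:
\begin{enumerate}
\item Writing the Boltzmann weight as a probability
\item Deriving linear equations for the counting function
\item Bounding the weight of atypical states
\item Evaluating the Gaussian fluctuations
\item Counting the solutions of the constraint on the vacancies
\item Collecting the factors
\end{enumerate}
The species label is suppressed where possible. Sums over $I$ include a sum
over species, while partial sums are taken within one species.

\step{Step 1}

In a given state let $y_I$ be the position of the $I$-th vacancy, so that
$z(y_I)=I-1+\kappa$ for $1\le I\le M$. Let $n_I\in\{0,1\}$ be its occupation
number. The function
\begin{equation*}
  b(x)=\#\{I:y_I\le x\}-z(x)+\kappa-\half
\end{equation*}
is a periodic sawtooth function of $z(x)$, with mean zero and
$|b|\le\frac12$. It equals $\kappa-\frac12$ at a left end, and
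$\frac12-\kappa'$ at the right end of a magnon interval.

Evaluate the TBA equation at the roots and sum over them. This gives
\begin{equation*}
  RE=\sum_j\eps(x_j)+\int_\MB\ML\,\Big(z'-\frac{L\omega}\pi-\Theta\Big).
\end{equation*}
Now write $\int\ML\,dz=\sum_I\ML(y_I)-\int\ML\,db$ and integrate by parts. We
obtain the exact identity
\begin{equation}
\label{weight}
  e^{-RE}=e^{-LE_0}\;\mathcal E\;e^{\int\Theta\ML}\;e^{\varrho}\,w,\qquad
  w=\prod_If(y_I)^{n_I}\big(1-f(y_I)\big)^{1-n_I},
\end{equation}
where $\varrho=-\int b\,\ML'$ and
\begin{equation}
\label{ends}
  E_0=-\frac1\pi\int_\MB\omega\ML,\qquad
  \log\mathcal E=\sum_{\rm species}(\half-\kappa_a)\ML_a(\text{left end})
  +\sum_{\rm magnons}(\half-\kappa'_a)\ML_a(+\infty).
\end{equation}
Put
\begin{equation*}
  u=z-Lt,\qquad \|u\|=\sup|u|+\sup|u'|.
\end{equation*}
The remainder $\varrho$ is bounded for all states. It tends to zero uniformly
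on states with $\|u\|=o(L)$. Indeed $z'/L\to\rho>0$ for these states, so $b$
oscillates rapidly and $\ML'$ is integrable.

Let $\tau_I=(I-1+\kappa)/L$. Let $\PP$ be the law under which the $n_I$,
$I\ge1$, are independent with $\PP(n_I=1)=F(\tau_I)$. For a bounded sequence
$h$, let $\PP_h$ be obtained by changing the log-odds from $\ell(\tau_I)$ to
$\ell(\tau_I)+h_I$. To each state we attach the sequence
\begin{equation*}
  h_I=\ell(t(y_I))-\ell(\tau_I)\quad(I\le M),\qquad h_I=0\quad(I>M).
\end{equation*}
We also attach to it a \emph{cylinder}, the set of infinite sequences which
agree with it for $I\le M$. Then $w$ is the $\PP_h$-probability of the
cylinder.

The cylinders of different states are disjoint. Suppose one sequence belongs
to states with particle numbers $N$ and $N'$. Then $N_a=N_a'$ for physical
species. For magnons $|N_a-N_a'|\le|M_a-M_a'|\le(\hat A|N-N'|)_a$. The
contraction property forces $N=N'$, and the states coincide.

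Let $\Omega$ be the union of the cylinders. On $\Omega$ the state is a
function of the sequence, and we set $H=\log(d\PP_h/d\PP)$. Then
\begin{equation}
\label{exact}
  Z=e^{-LE_0}\;\mathcal E\;e^{\int\Theta\ML}\ \EE\big[1_\Omega\,e^{\varrho+H}\big].
\end{equation}

\step{Step 2}

Introduce the dressed kernel and the dressed phase,
\begin{equation*}
  T=K_1(1-fK_1)^{-1},\qquad \Psi=\Phi(1-fK_1)^{-1}=\int^xT.
\end{equation*}
Both are bounded and continuous, and $|\partial_yT|\le CT$. Differentiating
$\Psi=\Phi+\Psi fK_1$ and integrating by parts with \eqref{ids}, we find
\begin{equation*}
  \partial_y\Psi=-K_2+\Psi f'K_2+(\partial_y\Psi)fK_2 .
\end{equation*}
By contraction, $\int(|\partial_y\Psi|+|\partial_yT|)\,dy$ is bounded uniformly
in $x$. Thus the integrals $\Psi\,dS$ and $T\,dS$ can be defined by parts, and
they are bounded by $C\sup|S|$.

\begin{lemma}
\label{linear}
For a state put
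\begin{equation*}
  S(x)=\sum_{y_I\le x}\big(n_I-f(y_I)\big),\qquad
  S_0=\max_{J\le M}\Big|\sum_{I\le J}\big(n_I-F(\tau_I)\big)\Big|,
\end{equation*}
where the maximum includes all species. Let $\bar N_a=L\int_{\MB_a}f\rho$.
Uniformly over all states,
\begin{gather}
\label{lin1}
  u=\Psi\,dS+\ordo(1),\qquad u'=T\,dS+\ordo(1),\\
\label{lin2}
  \|u\|+|N-\bar N|\le C(1+S_0).
\end{gather}
\end{lemma}

\begin{proof}
Let $\MN(x)$ be the number of roots up to $x$, and let
$\delta\MN=\MN-L\int^xf\rho$. By definition
\begin{equation}
\label{uprime}
  u'=\Theta+K_1\,d(\delta\MN).
\end{equation}
The function $\tilde S=\MN-\int^xf\,dz$ differs from $S$ by
$\int^xf\,db=\ordo(1)$. Equation \eqref{uprime} reads
$u'=\Theta+K_1fu'+K_1\,d\tilde S$. Solving for $u'$ and integrating gives
\eqref{lin1}.

Next, $\MN(x)$ is the sum of the $n_I$ with $\tau_I\le t(x)+u(x)/L$. Since $F$
has bounded variation,
\begin{equation*}
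  \delta\MN(x)=\bar f(x)\,u(x)+\ordo(1+S_0),
\end{equation*}
where $\bar f(x)\in[0,1]$ is the average of $F$ between $t(x)$ and $z(x)/L$.

Let $x\to+\infty$ and write $\delta N=N-\bar N$. For physical species
$\bar f\to0$. For magnons $u_a(+\infty)=(\hat A\,\delta N)_a+\ordo(1)$. Hence
$|\delta N|\le\hat A|\delta N|+\ordo(1+S_0)$ componentwise, which bounds
$\delta N$.

Integrating \eqref{uprime} and using $\partial_y\Phi=-K_2$, we now have
$u=K_2\bar fu+\ordo(1+S_0)$. By contraction this bounds $u$, and hence
$\delta\MN$. Finally \eqref{uprime} bounds $u'$.
\end{proof}

\step{Step 3}

We first remove the states with very many particles. Here $|N|=\sum_aN_a$.
For magnons $N_a\le M_a\le(\hat AN)_a+C$. On the other hand
$v^T(1-\hat A)N\ge c|N|$. So for large $|N|$ some physical species has
\begin{equation}
\label{phys}
  N_a-(\hat AN)_a\ge c|N|.
\end{equation}
Every physical root satisfies
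$L\omega(x_j)/\pi\ge I_j-(\hat AN)_{a_j}-C$. As the $I_j$ are distinct,
\eqref{phys} gives $E\ge c|N|^2/L$.

The same inequality for the roots shows that the sum of $e^{-RE/2}$ at fixed
$N$ is at most $e^{C(|N|+L)}$, because there are at most $e^{C(|N|+1)}$ magnon
configurations. Moreover $w\le Ce^{-RE}$ by \eqref{weight}. Therefore the
states with $|N|>CL$ have total weight $\sum w=\ordo(e^{-L})$ if $C$ is large.
All remaining states have $\|u\|\le CL$.

From now on $\sqrt L\le U\le CL$. Let $\Sigma$ be the finite set of values
taken by $t$ at the soft ends of the species considered.

\begin{lemma}
\label{var}
If $\|u\|\le U$, then $|h_I|\le CU/L$. If $\Delta$ is an interval of length at
most one at distance $d>0$ from $\Sigma$, then the variation of $h$ over
$\{I:\tau_I\in\Delta\}$ is at most $C(U/L)(1+\log_+d^{-1})$.
\end{lemma}

\begin{proof}
We have $h_I=G(y_I)$ with $G=\ell(t)-\ell(t+u/L)$. This gives the first claim.
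Further,
\begin{equation*}
  G'=\rho\big[\ell'(t)-\ell'(t+u/L)\big]-\ell'(t+u/L)\,u'/L.
\end{equation*}
Regard $\rho$ as a function of $t$. By \eqref{reg}, $|d\rho/dt|\le C$ and
$|\ell''|\le C/\rho$. If $|u|/L\le c\rho$ with $c$ small, then $\rho$ changes
by at most a factor of two between $t$ and $t+u/L$, and the first term of $G'$
is $\ordo(|u|/L)$. Otherwise that term is at most $C\rho\le C|u|/L$. Hence
$|G'|\le CU/L$.

Note that $t(y_I)$ increases with $I$, and that $|t(y_I)-\tau_I|\le U/L$. On
the sites within $2U/L$ of $\Sigma$, each of the two terms of $h_I$ therefore
has variation $\ordo(U/L)$.

On the other sites of $\Delta$, the values $t(y_I)$ stay in a bounded interval
at distance at least $d/2$ from $\Sigma$. The function $t$ converges
exponentially at soft ends, and $\rho\ge c$ towards the other ends. So $y_I$
stays in an interval of length $C(1+\log_+d^{-1})$, on which we use the bound
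for $G'$. The cut at $I=M$ adds one jump of size $\ordo(U/L)$.
\end{proof}

For magnons only sites with $\tau_I\le C$ occur. On all relevant sites the
occupation probabilities are therefore at most $Ce^{-c\tau_I}$, under $\PP$
and under every $\PP_h$ with $|h_I|\le C$. Lemma~\ref{var} has two
consequences.

\medskip\noindent
(i) Let $\xi_I$ be the centred occupation numbers under one of these laws.
Then
\begin{equation}
\label{sup}
  \EE\sup_h\Big|\sum_I\xi_Ih_I\Big|\le CU/\sqrt L,
\end{equation}
where $h$ runs over sequences obeying bounds as in Lemma~\ref{var}. To see
this, cut the $\tau$-axis into unit intervals, and into dyadic intervals
accumulating at $\Sigma$, stopping at length $1/L$. By summation by parts and
Doob's inequality, an interval $\Delta$ at position $\tau$ contributes at most
\begin{equation*}
  C\,\frac UL\,(1+\log_+d^{-1})\sqrt{L|\Delta|e^{-c\tau}} .
\end{equation*}
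These terms are summable, and the $\ordo(1)$ innermost sites add
$\ordo(U/L)$. The same estimate shows that sites close to $\Sigma$ or to
infinity contribute an arbitrarily small multiple of $U/\sqrt L$.

\medskip\noindent
(ii) Regard $Lh/U$ as a step function of $\tau$. By Helly's theorem these
functions form a totally bounded subset of $L^2(e^{-c\tau}d\tau)$. So for every
$\delta>0$ the states with $\|u\|\le U$ can be divided into finitely many
cells, whose number does not depend on $L$ or $U$, such that within a cell
\begin{equation}
\label{cell}
  \sum_Ie^{-c\tau_I}(h_I-h_I^*)^2\le\delta U^2/L .
\end{equation}

\medskip
We also use the following form of Talagrand's inequality
\cite[Theorem 1.1(a)]{KR}. Let $X$ be the supremum of a countable family of
sums of centred terms. Each term is a function of one of a set of independent
variables, and is bounded by one. Let $V$ be the largest variance of these
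sums. Then
\begin{equation}
\label{KR}
  \log\EE e^{sX}\le C(s)\,(\EE X+V),\qquad s>0.
\end{equation}
It applies to our infinite sums by truncation, since the occupation
probabilities are summable.

\begin{lemma}
\label{UI}
The variables $1_\Omega e^H$ are uniformly integrable as $L\to\infty$.
\end{lemma}

\begin{proof}
Consider the states of one cell for which $U/2<\|u\|\le U$. Fix one of them,
with sequence $h^*$. Write $\PP^*=\PP_{h^*}$, and let $\xi_I$ be centred with
respect to $\PP^*$. The convexity of $\log(1+e^s)$ gives
\begin{equation}
\label{conv}
  w\le\PP^*(\text{cylinder})\,\exp\sum_{I\le M}\xi_I(h_I-h_I^*).
\end{equation}
Let $X$ be the supremum of the exponent over the cell. By \eqref{sup},
\eqref{cell} and \eqref{KR},
\begin{equation*}
  \log\EE^*e^{2X}\le C\big(U/\sqrt L+\delta U^2/L\big).
\end{equation*}

By \eqref{lin1}, each of these states has $\sup|S|\ge cU$. By \eqref{cell} and
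the Cauchy-Schwarz inequality, $S$ differs from the partial sums of the
$\xi_I$ by at most $C\sqrt\delta\,U$. For small $\delta$, some partial sum of
the $\xi_I$ therefore exceeds $cU/2$ in modulus. The total variance is
$\ordo(L)$ and $U\le CL$. Bernstein's maximal inequality bounds the
$\PP^*$-probability of this event by $Ce^{-cU^2/L}$. None of these constants
depends on $\delta$.

The cylinders are disjoint. So \eqref{conv} and Cauchy-Schwarz bound the sum
of $w$ over the cell by
\begin{equation*}
  C\exp\big(CU/\sqrt L+(C\delta-c)U^2/L\big).
\end{equation*}
Fix $\delta$ small, and sum over the cells and over dyadic values of $U$. For
$\lambda\ge1$ we obtain
\begin{equation*}
  \EE\big[1_\Omega e^H\,;\ \|u\|>\lambda\sqrt L\,\big]
  \le Ce^{-c\lambda^2}+\ordo(e^{-L}).
\end{equation*}
On the complementary event use \eqref{conv} with $h^*=0$, together with
\eqref{sup} and \eqref{KR}. This bounds the second moment of $1_\Omega e^H$ by
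a constant depending only on $\lambda$.
\end{proof}

\step{Step 4}

Under $\PP$, consider the processes
\begin{equation*}
  W_L(\tau)=L^{-1/2}\sum_{\tau_I\le\tau}\big(n_I-F(\tau_I)\big).
\end{equation*}
We take $\tau\le\infty$ for physical species and $\tau\le t_a+1$ for magnons.
By Donsker's theorem they converge in law, in the uniform norm, to independent
continuous Gaussian processes $W$ with independent increments of variance
$F(1-F)\,d\tau$. Put $B_L=W_L\circ t$ and $B=W\circ t$. Then $dB$ is white
noise of variance $\chi\,dx$, where
\begin{equation*}
  \chi=\rho f(1-f)
\end{equation*}
is integrable. Below, $o(1)$ denotes a quantity which tends to zero in
probability on $\Omega$.

With probability tending to one the physical particle numbers are $\ordo(L)$.
By \eqref{phys} the same then holds for all $N_a$ and for the magnonic $M_a$.
Kolmogorov's inequality and \eqref{lin2} show that $\hat u=u/\sqrt L$ is
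bounded in probability in the norm $\|\cdot\|$. In particular $\varrho=o(1)$.

Write $n_I-f(y_I)=[n_I-F(\tau_I)]+[F(\tau_I)-F(t(y_I))]$, and expand the
second bracket in $\tau_I-t(y_I)=u(y_I)/L$. On compact sets of rapidities this
produces a Riemann sum. The remaining sites contribute at most $C\|u\|$ times
the integral of $e^{-c\tau}$ over the omitted range. Using also the asymptotic
equicontinuity of $W_L$, we get
\begin{equation*}
  S(x)/\sqrt L=B_L(x)+\int^xf'\hat u+o(1)
\end{equation*}
uniformly in $x$. Then \eqref{lin1} becomes
$(1-\Psi f')\hat u=\Psi\,dB_L+o(1)$.

The kernel $\Psi$ is bounded and continuous, and $|f'|dx$ is a finite measure.
Classical Fredholm theory therefore applies. In Appendix~\ref{appA} we prove
\begin{equation}
\label{anomaly}
  \det(1-f'\Psi)=\MD\ \frac{\det(1-f^\infty\hat A)}{\sqrt{\det(1-f^\infty A)}}\ >0 .
\end{equation}
The determinant with $\hat A$ is indexed by the species, and the one with $A$
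by all nodes of $\MG$. It follows that
\begin{equation*}
  \hat u=\Gamma\,dB_L+o(1),\qquad \Gamma=(1-\Psi f')^{-1}\Psi .
\end{equation*}
The kernel $\Gamma$ is bounded and continuous. From $\Psi$ it inherits a
continuous $x$-derivative and uniformly bounded variation in $y$.

Taylor expansion gives
\begin{equation*}
  H=\sum_I\big(n_I-F(\tau_I)\big)h_I
  -\frac12\sum_IF(\tau_I)\big(1-F(\tau_I)\big)h_I^2+o(1).
\end{equation*}
By (i), the sites outside a large compact set of rapidities contribute
arbitrarily little. Inside such a set, $\sqrt L\,h$ has variation bounded in
probability, and it differs uniformly by $o(1)$ from
$(\eps'/\rho)\,\Gamma\,dB_L$. Since $W_L$ is asymptotically equicontinuous, we
may make this replacement in both sums. After summation by parts, the result
is a continuous functional of $W_L$.

Letting first $L$ and then the compact set grow, we conclude that $H$ is
approximated in probability by continuous functionals of $W_L$, with limit
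\begin{equation*}
  Q=\int\hat h\,dB-\frac12\int\hat h^2\chi\,dx,\qquad
  \hat h=\frac{\eps'}{\rho}\,\Gamma\,dB .
\end{equation*}
The first integral is taken pathwise on compact sets.

Write $dB=\sqrt\chi\,\zeta\,dx$ with standard white noise $\zeta$. Then
$\sqrt\chi\,\hat h=\mathcal K\zeta$, where
$\mathcal K=-f'\chi^{-1/2}\,\Gamma\,\chi^{1/2}$. This operator is
Hilbert-Schmidt because $|f'|\le C\chi$. Separating the means of the Riemann
sums which define the pathwise integral gives
\begin{equation*}
  Q={:}\langle\zeta,\mathcal K\zeta\rangle{:}+\int\mathcal K(x,x)\,dx
  -\frac12\|\mathcal K\zeta\|_2^2,
\end{equation*}
where the colons denote Wick ordering.

If $\mathcal K$ is Hilbert-Schmidt and $1-\mathcal K$ is invertible, the
Gaussian change of variables formula \cite{Ra} states that
\begin{equation*}
  \EE\exp\big({:}\langle\zeta,\mathcal K\zeta\rangle{:}-\half\|\mathcal K\zeta\|_2^2\big)
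  =|{\det}_2(1-\mathcal K)|^{-1}.
\end{equation*}
The diagonal integral converts the regularized determinant $\det_2$ into the
classical one. Since $1+f'\Gamma=(1-f'\Psi)^{-1}$, we find
\begin{equation}
\label{gauss}
  \EE e^Q=|\det(1+f'\Gamma)|^{-1}=\det(1-f'\Psi).
\end{equation}

\step{Step 5}

\begin{lemma}
\label{omega}
The event $\Omega$ is asymptotically independent of $W_L$, and
\begin{equation*}
  \lim_{L\to\infty}\PP(\Omega)=\frac1{\nu\det(1-f^\infty\hat A)} .
\end{equation*}
\end{lemma}

\begin{proof}
Let $D=\lfloor L^{3/5}\rfloor$. Choose the window $|I-Lt_a|\le D$ for each
magnon, and the window $I\le D$ for each physical species. The windows
contribute $\ordo(L^{-1/5})$ to $W_L$ in probability. It therefore suffices to
show that the probability of $\Omega$, conditional on the variables outside
the windows, tends to the stated value in probability.

Within a window $F(\tau_I)=\phi_a+\ordo(L^{-2/5})$, with a constant
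$\phi_a\in(0,1)$. For magnons $\phi_a=f^\infty_a$. Replacing $F$ by $\phi_a$ in
the windows changes the law by a squared Hellinger distance
$\ordo(DL^{-4/5})$, which tends to zero. We make this replacement.

The event $\Omega$ is the disjoint union, over $N$ in the sector, of the events
\begin{equation*}
  \sum_{I\le M_a(N)}n_{a,I}=N_a\quad\text{for all }a.
\end{equation*}
By \eqref{lin2} we may restrict to $|N-\bar N|\le L^{11/20}$. Then the
magnonic $M_a(N)$ lie within $o(D)$ of the centres of their windows.
Conditionally, each of the sums above is a known number plus a binomial
variable with $D(1+o(1))$ trials. These variables are independent.

By \eqref{vac}, the deviations of the binomials from their means have to equal
$(1-f^\infty\hat A)(N-N^*)$. Here $N^*$ depends only on the outside variables,
and $N^*-\bar N=\ordo(\sqrt L)$ in probability. Apply the de Moivre-Laplace
theorem, with the usual Gaussian upper bound on binomial probabilities. The
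sum over $N$ becomes a Riemann sum for a normalized Gaussian of width of order
$\sqrt D$. The density of the sector gives the factor $1/\nu$, and the linear
change of variables gives $\det(1-f^\infty\hat A)^{-1}$.
\end{proof}

\step{Step 6 -- The main result}

By Step 4 and Lemma~\ref{omega}, $1_\Omega e^{\varrho+H}$ converges in law to
the product of $e^Q$ and an independent indicator. By Lemma~\ref{UI} and the
boundedness of $\varrho$, the expectations converge as well. We insert
\eqref{gauss} and \eqref{anomaly} into \eqref{exact}. The determinant
containing $\hat A$ cancels, and we have proved the following.

\begin{theorem}
Assume {\rm(A1)--(A4)}. For every $R>0$ the partition function of the sector
has the form \eqref{gdef}, with
\begin{equation}
\label{main}
  \boxed{\ g_{\rm l}\,g_{\rm r}=\frac{\mathcal E}{\nu}\,
  \exp\Big(\int_\MB\Theta\ML\Big)\,
  \frac{\MD}{\sqrt{\det(1-f^\infty A)}}\ }
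\end{equation}
Here $\ML$ solves \eqref{TBA}, and $f^\infty$ is fixed by \eqref{plateau}. The
ratio of Fredholm determinants $\MD$ is given by \eqref{D}. The energy $E_0$
and the factor $\mathcal E$ are given by \eqref{ends}, and $\nu$ is the index
of the sector.
\end{theorem}

\section{Explicit examples -- massive relativistic models}

\subsection{Diagonal scattering}

If all species are massive, then $f^\infty=0$. For $\nu=1$ and $\kappa_a=1$ we
have $\log\mathcal E=-\frac12\sum_a\ML_a(0)$, which is the familiar
$\delta$-function term. Equation \eqref{main} is then the formula of
\cite{DFRT,P}.

\subsection{Kinks in the perturbed minimal models}
\label{kinks}

Let $\mathcal M_k$ be the minimal model with central charge $1-6/k(k+1)$. Its
Cardy boundary conditions \cite{Ca,AL} have
\begin{equation}
\label{cardy}
  g^{(k)}_{r,s}=\Big(\frac8{k(k+1)}\Big)^{1/4}
  \frac{\sin\frac{\pi r}k\,\sin\frac{\pi s}{k+1}}
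  {\sqrt{\sin\frac\pi k\,\sin\frac\pi{k+1}}}.
\end{equation}
The massive $\Phi_{13}$ perturbation is a theory of kinks. Its TBA \cite{Zm}
lives on the Dynkin diagram $A_n$ with $n=k-2$. If $\mathcal I$ is the
incidence matrix, then
\begin{equation*}
  \varphi_{ab}(x)=\frac{\mathcal I_{ab}}{2\pi\cosh x},\qquad A=\half\mathcal I,
  \qquad \bar a=a,\qquad m_a=m\,\delta_{a1}.
\end{equation*}
The spectral radius of $A$ is $\cos\frac\pi{n+1}$, so (A1) holds. It holds for
the $D$ and $E$ diagrams too.

We take all $N_a$ even, so that $\nu=2^n$, and we take $\kappa'_a=\frac12$. Let
$\kappa_a$ and $\Theta_a$ be any admissible data for which the numbers
\begin{equation*}
  \beta_a=\int_0^\infty\Theta_a-\kappa_a+\half
\end{equation*}
are integers. The magnons then have $M_a=\frac12(N_{a-1}+N_{a+1})+\beta_a$
vacancies, with $N_{n+1}=0$. This is the counting which underlies the
fermionic character formulas \cite{KKMM}. For $\beta=0$ the number of magnon
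configurations equals the number of $N_1$-kink sequences which begin and end
in the first vacuum \cite{Be}.

The constant solution of the TBA on $A_n$ is
\begin{equation}
\label{An}
  1+Y_a=\frac{\sin^2((a+1)\alpha)}{\sin^2\alpha},\qquad \alpha=\frac\pi{n+3}.
\end{equation}
For this solution we show in Appendix~\ref{appB} that
\begin{equation}
\label{dn}
  d_n:=\det(1-fA)=\frac{n+3}{2^{n+2}\sin^2\alpha}.
\end{equation}
The plateau $f^\infty$ is the constant solution on the magnon diagram
$A_{n-1}$. For two equal boundaries \eqref{main} therefore gives, at every
temperature,
\begin{equation}
\label{gkink}
  g^2=\frac{2^{(1-n)/2}}{\sqrt k}\,\sin\frac\pi k\ \
  \mathcal E\,e^{\int\Theta\ML}\,\MD .
\end{equation}

Consider now the two limits. By the contraction property, $f$ converges
pointwise to the $A_n$ solution as $R\to0$, and to $f^\infty$ as
$R\to\infty$. When $f$ tends to a constant, dominated convergence in \eqref{D}
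gives
\begin{equation}
\label{Dlim}
  \log\MD\to-\half\tr\big[\sigma\log(1-fA)\big].
\end{equation}
Here $\sigma=1$, so $\MD$ tends to $d_n^{-1/2}$ and to $d_{n-1}^{-1/2}$
respectively. In either limit
$\mathcal E e^{\int\Theta\ML}\to\prod_a(1+Y_a)^{\beta_a}$, with the
corresponding constant solution. The shape of $\Theta$ affects only the
crossover.

For $\beta=0$ we find
\begin{equation*}
  g(0)=g^{(k)}_{1,1},\qquad g(\infty)=\sqrt{\frac2k}\,\sin\frac\pi k .
\end{equation*}
For $\beta_a=\delta_{a,s-1}$ with $2\le s\le k-1$ we find
\begin{equation*}
  g(0)=g^{(k)}_{1,s},\qquad g(\infty)=\sqrt{\frac2k}\,\sin\frac{\pi(s-1)}k .
\end{equation*}
The ultraviolet values are the Cardy values \eqref{cardy}. The infrared values
are the components of the normalized Perron-Frobenius vector of the graph of
the $k-1$ vacua. This is what a dilute gas of kinks must give, because its
partition function is a matrix element of the exponential of a large multiple
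of the adjacency matrix.

In particular $g(\infty)\ne1$. For $\sigma=1$ the new determinant factor in
\eqref{main} equals the zero temperature value of $\MD$. The correct
normalization thus \emph{multiplies} $\MD$ by that value, whereas the
prescription of \cite{VKS} divides by it. The factor does not depend on $R$,
so within our class the ratios $g(R)/g(\infty)$ considered in \cite{VKS} are
justified.

\section{Explicit examples -- massless relativistic models}

\subsection{Diagonal scattering}

For one massless species $\MG$ consists of a right-mover and a left-mover.
Write $\alpha=\int\varphi_{RR}$ and $f_-=f(-\infty)$, so that
$f_-=(1-f_-)^{1-\alpha}$. Then
\begin{equation}
\label{gmassless}
  g_{\rm l}\,g_{\rm r}=\frac{(1-f_-)^{\kappa-1/2}}{\nu\sqrt{1-\alpha f_-}}\
  e^{\int\Theta\ML}\,\MD .
\end{equation}
The formula of \cite{P} consists of the last two factors. The example of
Sec.~\ref{warm} is the special case $\varphi_{LR}=0$.

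In the flow from tri-critical to critical Ising \cite{Zf} we have $\alpha=0$,
$f_-=\frac12$ and $\varphi_{LR}=1/(2\pi\cosh x)$. The reflection data of
\cite{DRT} satisfy (A3). The infrared fermion on a strip has the following
well-known sectors, and \eqref{gmassless} assigns a prefactor to each.
\begin{center}
\begin{tabular}{cccc}
boundaries & $\kappa$ & fermion number & prefactor\\ \hline
free, free & $1/2$ & any & $1$\\
fixed, fixed (equal) & $1/2$ & even & $1/2$\\
fixed, free & $1$ & any & $1/\sqrt2$
\end{tabular}
\end{center}
Each fixed boundary thus contributes $-\frac12\log2$ to $\log g$ along the
whole flow. This derives the constant of \cite{DRT} which had to be added in
\cite{P}. The mixed case comes out consistently, although there the factor is
produced by the quantum numbers and not by a selection rule.

\subsection{The massless flows $\mathcal M_k\to\mathcal M_{k-1}$}

Keep the kernels and masses of Sec.~\ref{kinks}, with $n=k-2\ge2$, but take
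$\bar a=n+1-a$. Then \eqref{TBA} is Zamolodchikov's system for the massless
flow \cite{Zf}, with driving terms $\frac12mRe^{\pm x}$ on the two end nodes.

We use the simplest boundary data, $\Theta=0$ and $\kappa=\kappa'=\frac12$. We
require $N_a$ to be even for the species with $a\ne\bar a$. This makes all
$M_a$ integers and gives $\nu=2^{\lfloor n/2\rfloor}$. The plateau $f^\infty$
is again the $A_{n-1}$ solution, so
\begin{equation}
\label{gflow}
  g^2=2^{-\lfloor n/2\rfloor}\,d_{n-1}^{-1/2}\ \MD .
\end{equation}

At fixed rapidity, $f$ tends to the $A_n$ solution as $R\to0$. As
$R\to\infty$ it vanishes on the end nodes and tends to the $A_{n-2}$ solution
on the others. By \eqref{Dlim} the limits of $\MD$ are $q_n$ and $q_{n-2}$,
where $q_n^2$ is the ratio of the determinants of $1-fA$ on $\sigma$-odd and
$\sigma$-even vectors. With $\alpha=\pi/(n+3)$, Appendix~\ref{appB} gives
\begin{equation}
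\label{qn}
  q_n=\frac{\cot(\alpha/2)}{\sqrt{n+3}}\quad(n\text{ even}),\qquad
  q_n=\frac{\sqrt2}{\sqrt{n+3}\,\sin\alpha}\quad(n\text{ odd}).
\end{equation}
Substituting in \eqref{gflow} and comparing with \eqref{cardy}, we obtain for
every $k\ge4$
\begin{equation*}
  g(0)=g^{(k)}_{1,\lceil k/2\rceil},\qquad
  g(\infty)=g^{(k-1)}_{\lfloor k/2\rfloor,1}.
\end{equation*}
Both ends of the flow are Cardy values. For $k=4$ they are those of the flow
from $(0+)$ to $(+)$ found in \cite{DRT}. Conformal values at both ends were
obtained in \cite{DTW} from the staircase model. Here they follow from
counting the Bethe states of the flow itself.

\section{Conclusions}

Our main result is \eqref{main}. It gives the $\ordo(1)$ term of the free
energy of open Bethe-Yang systems with massive, massless and magnonic species,
at any temperature and with no undetermined constant. The ratio of Fredholm
determinants of \cite{P} survives. It is accompanied by a determinant of the
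plateau at infinite rapidity, and by factors fixed by the quantum numbers and
the selection rules.

The proof needs non-negative kernels. It does not cover the flow
$M_{3,5}\to M_{2,5}$ discussed in \cite{P}, where $\int\varphi_{RR}=-1$. We
expect \eqref{gmassless} to hold there too. For $\kappa=\frac12$ and $\nu=1$
its prefactor is $\frac2{\sqrt5}\sin\frac{2\pi}5$, which is the constant in the
asymptotics of the first Rogers-Ramanujan sum. This is a check of the infrared
limit only.

We have also assumed that the boundary phases of the magnons are
non-decreasing, and that there are finitely many species. It would be
interesting to know whether the plateau determinant, together with the
appropriate selection rules, removes the divergence found in \cite{VKS} for
infinitely many strings. A comparison with the sine-Gordon result of \cite{HJ}
at the couplings where the TBA is finite would be a natural further test.

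\appendix

\section{Relation between the Fredholm determinants}
\label{appA}

Here we prove \eqref{anomaly}. The argument uses only that $0\le f\le1$ and
that $f'$ is continuous and integrable. Replace $f$ by $sf$ everywhere,
including in $\Psi$. Both sides of \eqref{anomaly} are analytic for
$|s|<1/\lambda_0$. It is therefore enough to compare their logarithms as power
series in $s$, which we suppress.

Put
\begin{equation*}
  P(x,y)=\partial_x\big[f(x)\Phi(x,y)\big],\qquad\text{that is,}\qquad
  P=fK_1+f'\Phi .
\end{equation*}
Any product of factors $fK_1$ and $f'\Phi$ which contains at least one
$f'\Phi$ has an absolutely convergent diagonal integral. This integral is
invariant under cyclic permutations of the factors. It follows that
\begin{equation}
\label{A1}
  \log\det(1-f'\Psi)=\sum_{j\ge1}\frac1j\int_\MB\big[(fK_1)^j-P^j\big](x,x)\,dx .
\end{equation}
Indeed, if $f'$ is multiplied by a parameter $\mu$, both sides vanish at
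$\mu=0$ and have the derivative $-\tr f'\Phi(1-fK_1-\mu f'\Phi)^{-1}$.

Define $G_j=f\Phi P^{j-1}$, so that $\partial_xG_j=P^j$. We claim that
$\partial_yG_j=-(fK_2)^j$. For $j=1$ this is \eqref{ids}. In general
\begin{equation*}
  G_{j+1}(x,y)=f(x)\int\Phi(x,x')\,\partial_{x'}G_j(x',y)\,dx'.
\end{equation*}
The claim follows by induction after an integration by parts. There are no
boundary terms, because $K_2$ vanishes at all ends. Consequently
\begin{equation}
\label{A2}
  P^j(x,x)=(fK_2)^j(x,x)+\frac d{dx}G_j(x,x).
\end{equation}
It remains to find the limits of $G_j(x,x)=\int^xP^j(x',x)\,dx'$ at the ends.
At the end $x=0$ of a half-line the limit is zero.

Let $x$ tend to an infinite end of $\MB_a$. Put $b=a$ for the end $+\infty$
and $b=\bar a$ for the end $-\infty$. Consider the integral of $P^j(x',x)$ over
the $x'$ lying between $x$ and that end.

A term of $P^j$ which contains $f'\Phi$ is bounded by $C[(fK_1)^i|f'|](x')$ for
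some $i$. This is an integrable function of $x'$, so the term contributes zero
in the limit. In the remaining term $(fK_1)^j$, the function $f$ can be
replaced in the limit by its plateau. We are left with a convolution of even
kernels, integrated over a half-line. The limit is therefore
\begin{equation*}
  \half\big[(f^\infty A)^j\big]_{bb}.
\end{equation*}

For the end $-\infty$ this is the limit of $G_j(x,x)$. For the end $+\infty$ it
has to be subtracted from the integral over all of $\MB_a$. For
$y\in\MB_{a'}$ we have $\int_{\MB_a}P(x,y)\,dx=f_a^\infty\hat A_{aa'}$, so the
integral over $\MB_a$ is $[(f^\infty\hat A)^j]_{aa}$. Each node $b\in\MG$
corresponds to exactly one infinite end. Hence
\begin{equation*}
  \int_\MB\frac d{dx}G_j(x,x)\,dx=\tr(f^\infty\hat A)^j-\half\tr(f^\infty A)^j .
\end{equation*}
Inserting this and \eqref{A2} into \eqref{A1}, and using \eqref{D}, we obtain
\eqref{anomaly}. Its right-hand side is positive because both matrices have
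spectral radius below one.

\section{Determinants on the plateau}
\label{appB}

The functions \eqref{An} satisfy $Y_a^2=(1+Y_{a-1})(1+Y_{a+1})$ for every
$\alpha$. Differentiating with respect to $\alpha$ shows that
\begin{equation*}
  \psi_a=(a+1)\cot((a+1)\alpha)-\cot\alpha
\end{equation*}
solves $\psi_{a-1}+\psi_{a+1}=2\psi_a/f_a$, with $\psi_0=0$ and
$\psi_1=-\tan\alpha$. The leading $j\times j$ minor of $2f^{-1}-\mathcal I$ is
therefore $\psi_{j+1}/\psi_1$. The product of the $f_a$ telescopes, and the
corresponding minor of $1-fA$ is
\begin{equation}
\label{minor}
  2^{-j}\,\frac{\sin\alpha\,\sin((j+2)\alpha)}{\sin2\alpha\,\sin((j+1)\alpha)}\,
  \frac{\psi_{j+1}}{\psi_1}.
\end{equation}
For $j=n$ and $\alpha=\pi/(n+3)$ we have $\psi_{n+1}=-(n+3)\cot\alpha$. This
gives \eqref{dn}.

If $n=2l$, the determinants on odd and even vectors are proportional, with the
same factor, to
\begin{equation*}
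  \psi_{l+1}+\psi_l=-\cot\frac\alpha2,\qquad
  \psi_{l+1}-\psi_l=-(n+3)\tan\frac\alpha2 .
\end{equation*}
If $n=2l-1$, the determinant on odd vectors is \eqref{minor} with $j=l-1$,
which equals $2^{-l}/\sin^2\alpha$. In this case $q_n$ is that determinant
divided by $\sqrt{d_n}$. Together these give \eqref{qn}.

\end{document}
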